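\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,geometry,hyperref}
\hypersetup{colorlinks=true,allcolors=black}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\GW}{\widehat{\mathrm{W}}}
\newcommand{\SH}{\mathrm{SH}}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ch}{\mathrm{ch}}
\newcommand{\Conf}{\mathrm{Conf}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hyp}{\mathrm{Hyp}}
\newcommand{\cm}{\chi^{mot}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\be}{\mathbf{e}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{propn}[thm]{Proposition}
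\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Power structures and symmetric powers of families]{Power structures on Grothendieck--Witt rings of schemes and symmetric powers of families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pajwani and P\'al found a power structure on the Grothendieck--Witt ring of a field which computes the trace forms of symmetric powers of \'etale algebras. We extend it, by a closed formula in Adams operations, to base schemes on which $2$ is invertible. Over a regular base, we show that it computes the motivic Euler characteristic of the $n^{\text{th}}$ symmetric power of a smooth projective family of any dimension, once the residue characteristics $\leq n$ are inverted. For finite \'etale covers the base may be singular and nothing has to be inverted. The hypothesis on $2$ cannot be removed.
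\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}
\subsection{Overview}

The motivic Euler characteristic attaches a virtual quadratic form to a variety, and a virtual quadratic bundle to a family of varieties. We work in the following setting.

\begin{defn}
For $S$ a scheme, $\GW(S)$ is the Grothendieck ring of vector bundles on $S$ with non degenerate symmetric bilinear forms, in which a form with a Lagrangian $L$ is identified with the hyperbolic form $\Hyp(L)$. A \emph{base} is a quasi-compact $\Z[\frac12]$-scheme with an ample line bundle, for instance any affine $\Z[\frac12]$-scheme. A \emph{regular base} is a base which is regular, Noetherian and finite dimensional.

Let $S$ be a regular base and let $f:Y\to S$ be quasi-projective. Write $Y^{(n)}$ for the quotient of the $n$-fold fibre power of $Y$ over $S$ by the symmetric group $\Sigma_n$, and write $M_c(Y):=f_!\one_Y$, an object of the stable motivic homotopy category $\SH(S)$. The unit of the Hermitian $K$-theory spectrum $\KO$ gives a ring homomorphism $\mathrm{End}(\one_S)\to\GW(S)$. If $M_c(Y)$ is dualisable, the \emph{motivic Euler characteristic} $\cm(Y)\in\GW(S)$ is the image of the trace of its identity map. If $M_c(Y)$ is only dualisable in $\SH(S)[\frac1N]$, we obtain $\cm(Y)\in\GW(S)[\frac1N]$ in the same way.
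\end{defn}

Over a field of characteristic $0$ this is the invariant of \cite{5author}. For a finite \'etale cover $Y\to S$ it is the class of the trace form $\Tr_Y$.

In topology, Macdonald's formula \cite{Mac} expresses the Euler characteristics of symmetric powers through that of the original space. For $k$ a field in which $2\neq0$, Pajwani and P\'al \cite{PP} showed that the only possible quadratic version of this formula is given by the power structure on $\GW(k)$ with
\begin{equation}\label{ppformula}
a_n(\langle\alpha\rangle)=\langle\alpha^n\rangle+\lfloor \tfrac n2\rfloor\left(\langle2\rangle+\langle\alpha\rangle-\langle1\rangle-\langle2\alpha\rangle\right).
\end{equation}
Their main theorem is that $\cm(X^{(n)})=a_n(\cm(X))$ when $\dim X=0$. The same equality was later proved for cellular and related varieties by Pajwani, Rohrbach and Viergever \cite{PRV}, and for curves by Br\"oring and Viergever \cite{BV}; see also Bejleri and McKean \cite{BM}. Recently P\'al \cite{Pal} used intersection cohomology to prove it for all varieties over fields containing $\overline{\Q}$, where the correction term in \eqref{ppformula} vanishes.

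All of these results are over a field. Our aim is to prove the formula for families. The ring $\GW(S)$ need not be generated by forms of rank $1$, so \eqref{ppformula} no longer defines anything, and the first task is to find the right operations. Exterior powers make $\GW(S)$ a $\lambda$-ring. Let $\psi^j$ be its Adams operations, and put $\sigma_t(x):=\lambda_{-t}(x)^{-1}$ and $\eps:=\langle2\rangle-\langle1\rangle$.

\begin{thm}[Corollary \ref{pstruc} and Proposition \ref{sharp}]\label{thmA}
For every base $S$, the formula
\begin{equation}\label{adef}
\sum_{n\geq0}a_n(x)t^n:=\sigma_t(x)\cdot\prod_{k\geq1}\sigma_{t^{2^k}}\Big(\eps\cdot\big(\psi^{2^k}(x)-x\big)\Big)
\end{equation}
defines a power structure on $\GW(S)$ which is natural in $S$, and which is given by \eqref{ppformula} over a field. If schemes on which $2$ is not invertible are allowed, no natural power structure is compatible with trace forms.
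\end{thm}

Our main theorem is the following.

\begin{thm}[Theorem \ref{main}]\label{thmB}
Let $S$ be a regular base, let $n\geq0$, and let $N$ be the product of the primes $p\leq n$ which are not invertible on $S$. Let $X$ be a smooth projective $S$-scheme. Then $M_c(X^{(n)})$ is dualisable in $\SH(S)[\frac1N]$, and
$$
\cm(X^{(n)})=a_n(\cm(X))\in\GW(S)[\tfrac1N].
$$
\end{thm}

The relative dimension is arbitrary, and $S$ may have positive or mixed characteristic. If $n!$ is invertible on $S$, then $N=1$. The theorem extends to complements of relative simple normal crossings divisors. In the special case of a field of characteristic $0$ it therefore applies to all varieties, which is Conjecture 1.14 of \cite{Pal}; see Corollary \ref{fields}. In relative dimension $0$ we can dispense with both $N$ and regularity, so the main theorem of \cite{PP} holds over every commutative ring containing $\frac12$.

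\begin{thm}[Corollary \ref{etale}]\label{thmC}
Let $S$ be any base and let $X\to S$ be finite \'etale. Then $[\Tr_{X^{(n)}}]=a_n([\Tr_X])\in\GW(S)$ for all $n$.
\end{thm}

Equalities in $\GW(S)$ cannot be checked on fibres. For example, a $\mu_3$-torsor over a smooth complex variety has trace form $3\langle1\rangle$ at every point, including the generic one, whereas the underlying bundle $\cO\oplus L\oplus L^{-1}$ can have non zero second Chern class.

There are three steps in the proof of Theorem \ref{thmB}. In Section \ref{secops} we prove the formula for finite sets with an action of a $2$-group. We then use stable Adams operations to show that a polynomial identity which holds for these sets holds $2$-locally for Euler characteristics, with a similar result at odd primes. This replaces the reduction to multiquadratic algebras in \cite{PP}. In Section \ref{sectame} we show that Lefschetz numbers on tame quotients of configuration spaces of $X$ are universal polynomials in the exterior powers of $\cm(X)$. Here we combine Bergh's destackification theorem \cite{Be} with the description of $\cm$ by Hochschild homology, which goes back to \cite{5author}. In Section \ref{secmain} we use idempotents in the Burnside ring to pass from tame groups to all groups.

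\begin{rem}
We do not know whether $M_c(X^{(n)})$ is dualisable before $N$ is inverted. Over a field of characteristic $p$ nothing is lost by this, since $\GW(k)$ has no odd torsion. However, over such a field our method only reaches those singular varieties which can be obtained from smooth projective ones by cutting and pasting. We make no uniqueness claim for the power structure over a general base.
\end{rem}

\subsection{Conventions}
Products of $S$-schemes are taken over $S$, and functors between derived categories are derived. We use the following known results.

For a base $S$, the group $\GW(S)$ is also the Grothendieck--Witt group of the triangulated category of perfect complexes. On regular bases it is homotopy invariant and is represented by $\KO$; see \cite{Sch} and the summary in \cite[\S1]{FH}. All $\lambda$-rings are special. The ring $\GW(S)$ is a $\lambda$-ring by \cite{FH}. For $\Gamma$ a finite group, so is the Grothendieck--Witt ring $\GW^\Gamma(\Q)$ of representations with invariant forms, by \cite{Zi}. If $B$ is a $\lambda$-ring, so is $B\otimes O$ for every subring $O\subseteq\Q$. If $\frac12\in O$, then $\GW(O)\to\GW(\Q)$ is injective. The kernel of $\GW(\Q)\to\GW(\R)$ consists of nilpotent elements of $2$-power order.

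Once $2$ is inverted in the coefficients, $\GW(S)$ and $\SH(S)$ split into parts, marked $+$ and $-$, on which $\langle-1\rangle$ acts as $1$ and $-1$. Put $\mathbb H:=\langle1\rangle+\langle-1\rangle$. The forgetful map to $K_0(S)$ followed by $\Hyp$ is multiplication by $\mathbb H$, so
\begin{equation}\label{plus}
\GW(S)[\tfrac12]^+\to K_0(S)[\tfrac12]\ \text{ is injective.}
\end{equation}
The minus part of $\SH$ vanishes over $\F_p$-schemes, because the Witt ring of $\F_p$ is killed by $4$. For a regular base $S$, the localisation theorem therefore gives
\begin{equation}\label{minus}
\SH(S)[\tfrac12]^-\simeq\SH(S[\tfrac1{n!}])[\tfrac12]^-,\qquad \GW(S)[\tfrac12]^-\cong\GW(S[\tfrac1{n!}])[\tfrac12]^-.
\end{equation}
Finally, traces of endomorphisms of dualisable objects are additive in cofibre sequences \cite{May}. On a finite dimensional Noetherian scheme, isomorphisms in $\SH$ are detected at the residue fields, and over a field $k$ we have Morel's isomorphism $\mathrm{End}(\one_k)\cong\GW(k)$; see \cite[Proposition B.3, Theorem 10.12]{BH}.

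\section{A power structure on $\GW(S)$}
As in \cite[\S2]{PP}, giving a finitely determined power structure on a ring $B$ is the same as giving series $a_t(x)=\sum_na_n(x)t^n\in1+xt+t^2B[[t]]$, for $x\in B$, such that $a_t(x+y)=a_t(x)a_t(y)$ and $a_t(1)=(1-t)^{-1}$. From now on $a_t$ is the series \eqref{adef}. It makes sense in every $\lambda$-ring over $\GW(\Z[\frac12])$.

\begin{lemma}\label{line}
We have $2\eps=\eps^2=0$. If $L$ is the class of a form of rank $1$, then
$$
\prod_{k\geq1}\sigma_{t^{2^k}}\big(\eps(1+L)\big)=1+\eps(1+L)\frac{t^2}{1-t^2}.
$$
\end{lemma}
\begin{proof}
The identity $(x+y)^2+(x-y)^2=2x^2+2y^2$ gives $2\eps=0$, and $\eps^2=-2\eps$. Hence
$$
\sigma_t(\eps L)=\frac{1-Lt}{1-(1+\eps)Lt}=1+\eps\sum_{j\geq1}L^jt^j.
$$
Since $L^2=1$, it follows that $\sigma_t(\eps(1+L))=1+\eps(1+L)\sum_{j\text{ odd}}t^j$. Every positive even integer is uniquely of the form $2^kj$ with $k\geq1$ and $j$ odd, and this gives the product formula.
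\end{proof}

\begin{cor}\label{pstruc}
Formula \eqref{adef} defines a natural power structure on $\GW(S)$, and \eqref{ppformula} holds for every unit $\alpha$.
\end{cor}
\begin{proof}
The axioms hold because $\sigma_t$ takes sums to products and each $\psi^j$ is a ring homomorphism. For $L=\langle\alpha\rangle$ and $k\geq1$ we have $\eps(\psi^{2^k}(L)-L)=\eps(1+L)$. Using Lemma \ref{line} and $(1+L)L=1+L$, we find
$$
a_t(L)=\frac1{1-Lt}+\eps(1-L)\frac{t^2}{(1-t)(1-t^2)},
$$
whose coefficients are \eqref{ppformula}.
\end{proof}

\begin{propn}\label{sharp}
There are no power structures $b_t$ on the rings $\GW(S)$, for $S$ running over all regular affine schemes, which commute with pullback and satisfy $b_n([\Tr_X])=[\Tr_{X^{(n)}}]$ for all finite \'etale $X\to S$.
\end{propn}
\begin{proof}
Let $O$ be the localisation of $\Z[u]$ at the prime ideal $(2)$. By the uniqueness theorem of \cite{PP}, the image of $b_2(\langle u\rangle)\in\GW(O)$ in $\GW(\Q(u))$ would be $\langle2\rangle+\langle u\rangle-\langle2u\rangle$. Its second residue at $2$ is $\langle1\rangle-\langle u\rangle$. This is non zero in the Witt ring of $\F_2(u)$, since $u$ is not a square. But classes coming from $O$ have zero second residue \cite[Chapter IV]{MH}.
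\end{proof}

\section{Operations on Grothendieck--Witt rings}\label{secops}
The goal of this section is Proposition \ref{transfer}, which allows us to test identities between Euler characteristics on finite sets.

\begin{defn}
Let $\Lambda=\Z[e_1,e_2,\ldots]$ be the ring of symmetric functions in $z_1,z_2,\ldots$, with graded pieces $\Lambda_m$ and power sums $p_j$. This is the free $\lambda$-ring on $e_1$. If $A\to B$ is a map of $\lambda$-rings and $x\in B$, we write $f\mapsto f(x)$ for the map of $\lambda$-rings $A\otimes\Lambda\to B$ sending $e_i$ to $\lambda^i(x)$. In particular $p_j(x)=\psi^j(x)$. We regard $a_n$ as an element of $\GW(\Z[\frac12])\otimes\Lambda$.

For $T$ a finite $\Gamma$-set, $\Q[T]\in\GW^\Gamma(\Q)$ denotes the \emph{permutation form}, with orthonormal basis $T$.
\end{defn}

\subsection{Polynomial functors with forms}
Let $O\subseteq\Q$ be a subring containing $\frac12$. An \emph{orthogonal functor} of degree $m$ is a homogeneous strict polynomial functor $F$ of degree $m$ on finite free $O$-modules, together with a symmetric isomorphism $F(V^\vee)\cong F(V)^\vee$. Evaluating at $O^m$ identifies it with a module over the Schur algebra $S_O(m,m)$, finite free over $O$, which has a unimodular symmetric form satisfying $(sv,w)=(v,s^{\mathrm t}w)$. The weight spaces $F_\nu$ of this module are mutually orthogonal, and we define
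$$
\ch(F):=\sum_\nu[F_\nu]z^\nu\in\GW(O)\otimes\Lambda_m.
$$
For example, $\bigwedge^\mu:=\bigotimes_i\bigwedge^{\mu_i}$ has character $e_\mu:=\prod_ie_{\mu_i}$.

\begin{lemma}\label{functors}
Let $V$ be a bundle with a non degenerate symmetric form on a base over $O$, or a rational representation of a finite group with such a form. Then $[F(V)]=\ch(F)([V])$.
\end{lemma}
\begin{proof}
Let $\delta(F)$ be the difference of the two sides. It is additive in $F$, and it vanishes on $b\otimes\bigwedge^\mu$ for every unimodular form $b$ over $O$. Let $M$ be a polynomial functor with ordinary character $f\in\Lambda_m$. By the splitting principle, $[M(V)]\in K_0$ is the class underlying $f([V])$. So $[\Hyp(M(V))]=\mathbb H\cdot f([V])$, that is, $\delta(\Hyp(M))=0$. It follows that $\delta(F)=\delta(M^\perp/M)$ for every saturated totally isotropic submodule $M\subseteq F$.

We now use induction on the lexicographically largest weight $\nu$ of $F$. Let $\mu$ be the conjugate partition, so that $\bigwedge^\mu$ has largest weight $\nu$, with weight space $\langle1\rangle$. After adding $\langle-1\rangle F_\nu\otimes\bigwedge^\mu$ to $F$, we may assume that $F_\nu$ has a Lagrangian $L$. Let $M$ be the saturation of the submodule generated by $L$. As $L$ consists of highest weight vectors, $M_\nu=L$. For $v,w\in L$ we get $(sv,s'w)=(v,s^{\mathrm t}s'w)\in(L,M_\nu)=0$, so $M$ is totally isotropic. All weights of $M^\perp/M$ are smaller than $\nu$, and so $\delta(F)=0$.
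\end{proof}

\begin{lemma}\label{complexes}
Let a finite group $R$ act on a finite set $I$, let $O=\Z[\frac1{2|R|}]$, and let $F(V)=(V^{\otimes I})^R$, with the restricted form. Then $[F(V)]=\ch(F)([V])$ for every perfect complex $V$ with a non degenerate symmetric form on a regular base $S$ over $O$.
\end{lemma}
\begin{proof}
The invariants are the image of the self adjoint averaging idempotent, so $F$ makes sense in the triangulated category. Let $W$ be a metabolic complex with Lagrangian $L$. Then $W$ is the cone of a symmetric morphism $u:L^\vee[-1]\to L$, with its induced form \cite[\S2]{Ba}. Let $s$ be the coordinate on $\mathbb A^1_S$. The cone of $su$ specialises to $W$ at $s=1$ and to $\Hyp(L)$ at $s=0$. By homotopy invariance, $[F(V\perp W)]=[F(V\perp\Hyp(L))]$.

Hence $V\mapsto[F(V)]$ is defined on the monoid of isometry classes modulo the relations $W\sim\Hyp(L)$, whose group completion is $\GW(S)$. Decomposing $(V_1\perp\dots\perp V_r)^{\otimes I}$ according to the set of summands which occur shows that this map is polynomial of degree $\leq|I|$, in the sense that its differences of order $|I|+1$ vanish. A polynomial map from a commutative monoid to an abelian group extends uniquely to a polynomial map on the group completion \cite{Jo}. The map $x\mapsto\ch(F)(x)$ is also polynomial. By Lemma \ref{functors} the two maps agree on the submonoid of classes of bundles. This generates $\GW(S)$, so they agree everywhere.
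\end{proof}

\subsection{Permutation forms of $2$-groups}
\begin{lemma}\label{oddadams}
If $\Gamma$ is a finite $2$-group and $j$ is odd, then $\psi^j(\Q[T])=\Q[T]$ for every finite $\Gamma$-set $T$.
\end{lemma}
\begin{proof}
Let $\Gamma'\subset\Gamma$ have index $2$ and let $V$ be a $\Gamma'$-form, so that $\Ind\,V$ restricts to $V\perp V'$. For $f\in\Lambda_j$, let $f^>\in\Lambda\otimes\Lambda$ be the part of the coproduct of $f$ in bidegrees $(a,b)$ with $a>b$. Then $f(\Ind\,V)=\Ind\,f^>(V,V')$. Indeed, by linearity we may take $f=e_\mu$. The summands of $\bigwedge^\mu(V\perp V')$ of bidegrees $(a,b)$ and $(b,a)$ are then exchanged by $\Gamma\setminus\Gamma'$, and $a\neq b$ since $j$ is odd.

As $p_j^>=p_j\otimes1$, we see that $\psi^j$ commutes with $\Ind$. Every transitive $\Gamma$-set other than a point is induced from a subgroup of index $2$, so the lemma follows by induction on $|\Gamma|$.
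\end{proof}

\begin{propn}\label{twogroups}
If $\Gamma$ is a finite $2$-group and $T$ is a finite $\Gamma$-set, then $\Q[T^{(n)}]=a_n(\Q[T])\in\GW^\Gamma(\Q)$.
\end{propn}
\begin{proof}
Put $V=\Q[T]$ and $Z_T(t)=\sum_n\Q[T^{(n)}]t^n$. Consider a series $P=\sum_{c\in C}\langle u_c\rangle t^{d_c}$ with constant term $1$ and coefficients in the group semiring $\mathbb N[\Q_{>0}]$. Let $P^T\in\GW^\Gamma(\Q)[[t]]$ be the series of the graded form with an orthogonal basis indexed by the maps $\phi:T\to C$, where $\phi$ has degree $\sum_xd_{\phi(x)}$ and $(\phi,\phi)=\prod_xu_{\phi(x)}$. Then $(PP')^T=P^TP'^T$, so $P\mapsto P^T$ extends to a $t$-adically continuous homomorphism on the group $1+t\Z[\Q_{>0}][[t]]$. It sends $(1-t)^{-1}$ to $Z_T(t)$.

Let $E(t)=\sum_n\langle n!\rangle t^n$, and give $\Sym^n$ the form defined by the permanent. Monomials form an orthogonal basis, which shows that
$$
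E(\langle u\rangle t^i)^T=\sum_n\Sym^n(\langle u\rangle V)t^{in},\qquad\sum_n\ch(\Sym^n)t^n=\prod_rE(z_rt).
$$
In a $\lambda$-ring, a series with constant term $1$ has a unique expression $\prod_{j\geq1}\sigma_{t^j}(y_j)$. Write $E(t)=\prod_j\sigma_{t^j}(b_j)$ with $b_j\in\GW(\Q)$, so that $\prod_rE(z_rt)=\prod_j\sigma_{t^j}(b_jp_j)$. Working degree by degree, we can also find elements $c_i=\sum_uc_{i,u}\langle u\rangle\in\Z[\Q_{>0}]$ with
$$
(1-t)^{-1}=\prod_{i,u}E(\langle u\rangle t^i)^{c_{i,u}}.
$$
Here $c_1=1$, and taking ranks shows that $c_i$ has rank $0$ for $i>1$. By Lemma \ref{functors},
$$
Z_T(t)=\prod_{i,j\geq1}\sigma_{t^{ij}}\big(b_j\,\psi^j(c_i)\,\psi^j(V)\big).
$$
For $j$ even, $\psi^j(c_i)\in\GW(\Q)$ is the rank of $c_i$, so only $i=1$ contributes. For $j$ odd, $\psi^j(V)=V$ by Lemma \ref{oddadams}. Hence
$$
Z_T(t)=\prod_m\sigma_{t^m}(d_mV)\prod_{m\text{ even}}\sigma_{t^m}\big(b_m(\psi^m(V)-V)\big)
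$$
for some $d_m\in\GW(\Q)$ which do not depend on $\Gamma$ or $T$. Taking $T$ to be a point gives $d_1=1$ and $d_m=0$ for $m>1$.

To find the even $b_m$, take $T=\Gamma=\Z/2\Z$. Let $L$ be the sign representation with form $\langle1\rangle$. Then $V=\langle2\rangle(1+L)$, $VL=V$ and $V^2=2V$. Counting the orbits in $T^{(n)}$ gives the first equality in
$$
\frac{Z_T(t)}{\sigma_t(V)}=\frac1{1-t^2}\Big(1+\frac{Vt}{1-t}\Big)(1-Vt+Lt^2)=1+\eps(1+L)\frac{t^2}{1-t^2}.
$$
For $m$ even, $\psi^m(V)=2$. Lemma \ref{line} now shows that $b_m(2-V)$ is $\eps(1+L)$ if $m$ is a power of $2$, and is $0$ for all other even $m$. The $\GW(\Q)$-module $\GW^\Gamma(\Q)$ is free on $1$ and $L$. Comparing coefficients of $L$ gives $b_m=\eps$ in the first case and $b_m=0$ in the second. This is \eqref{adef}.
\end{proof}

\subsection{From permutation forms to Euler characteristics}
Let $G$ be a finite group and $\ell$ a prime. By Dress \cite{Dr}, the $\ell$-local Burnside ring of $G$ contains an idempotent
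\begin{equation}\label{dress}
\be_G=\sum_Rc_R[G/R],\qquad c_R\in\Z_{(\ell)},
\end{equation}
where $R$ runs over $\ell$-subgroups, whose number of fixed points is $1$ for every $\ell$-subgroup and $0$ for every other subgroup.

\begin{propn}\label{transfer}
Let $S$ be a regular base, and let $x$ lie in the image of $\mathrm{End}(\one_S)\to\GW(S)$.
\begin{enumerate}
\item Let $f\in\GW(\Z[\frac12])_{(2)}\otimes\Lambda$. If $f(\Q[T])=0\in\GW^\Gamma(\Q)_{(2)}$ for all finite $2$-groups $\Gamma$ and finite $\Gamma$-sets $T$, then $f(x)=0\in\GW(S)_{(2)}$.
\item If $f\in\Lambda_{(\ell)}$ vanishes on all permutation characters of $\ell$-groups, then $f(x)=0\in K_0(S)_{(\ell)}$.
\item If $f\in\Lambda\otimes\Q$ vanishes on all permutation characters of finite groups, then $f=0$.
\end{enumerate}
\end{propn}
\begin{proof}
At a permutation with $m_i$ cycles of length $i$, the character $p_j(\Q[T])$ takes the value $\sum_{i\mid j}im_i$. As the $m_i$ vary, these values are Zariski dense for any finite set of indices $j$. This proves (3).

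For $j$ odd, Fasel and Haution \cite{FH} extend $\psi^j$ to a morphism of ring spectra $\KO\to\KO[\frac1j]$. For every $j$, Riou \cite{Ri} does the same for algebraic $K$-theory. A morphism of ring spectra preserves the unit. Setting $\ell=2$ in (1), we therefore have $\psi^j(x)=x$ for all $j$ prime to $\ell$, in the localised $\lambda$-ring under consideration. The test objects $\Q[T]$ satisfy the same relations, by Lemma \ref{oddadams} in (1) and by the formula above in (2).

Define $\theta_k\in\Lambda_{\ell^k}$ by $p_{\ell^k}=\sum_{i\leq k}\ell^i\theta_i^{\ell^{k-i}}$. The $\ell$-typical decomposition of big Witt vectors says that $\Lambda_{(\ell)}$ is a polynomial ring on the elements $\theta_k(p_j)$ with $k\geq0$ and $\ell\nmid j$. Let $\bar f$ be obtained from $f$ by replacing each $\theta_k(p_j)$ with $\theta_k$. Then $f$ and $\bar f$ agree at $x$ and at all test objects, so it suffices to prove that $\bar f=0$. Each $\theta_k$ lies in $\Q[p_1,p_\ell,p_{\ell^2},\ldots]$. So (2) follows from the density argument, applied to permutations of $\ell$-power order.

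In case (1), we may extend the coefficients to $\GW(\Q)_{(2)}$. Suppose that $\bar f\neq0$, and let $\bar f_m$ be its homogeneous part of highest degree. Consider the $\GW(\Q)$-linear map
$$
\kappa:\GW(\Q)\otimes\Lambda_m\to\GW^{\Sigma_m}(\Q),\qquad e_\mu\mapsto\Q[\Sigma_m/\Sigma_\mu],
$$
where $\Sigma_\mu$ is the Young subgroup. The irreducible rational representations of $\Sigma_m$ are absolutely irreducible, so with a choice of forms they are a basis of the target. As the Kostka matrix is unitriangular, $\kappa$ is an isomorphism, and the same holds over $\R$. Put $y=\kappa(\bar f_m)$. We will show that $y=0$, which is a contradiction.

First, $y$ restricts to $0$ on every $2$-subgroup $R\subseteq\Sigma_m$. To see this, let $\Gamma=\{\pm1\}^m\rtimes R$ act on $T=\{\pm1\}\times\{1,\dots,m\}$. Consider the part of $\bigwedge^\mu\Q[T]$ on which $\{\pm1\}^m$ acts by the product of all $m$ signs. It is zero if $|\mu|<m$, and it is the $R$-form $\langle2^m\rangle\,\mathrm{sgn}\otimes\Q[\Sigma_m/\Sigma_\mu]$ if $|\mu|=m$. Taking this part of the equation $\bar f(\Q[T])=0$ gives $y|_R=0$. Writing $\be$ for the image of $\be_{\Sigma_m}$ in $\GW^{\Sigma_m}(\Q)_{(2)}$, the projection formula then gives $\be y=0$.

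Second, $\be y=y$. A product of two sets $\Sigma_m/\Sigma_\mu$ is a union of such sets, so $\kappa(\Lambda_m)$ is a subring, and it maps isomorphically to the character ring of $\Sigma_m$. Let $\be'\in\kappa(\Lambda_m)_{(2)}$ be the idempotent with the same character as $\be$, namely the indicator function of the elements of $2$-power order. The character of $\kappa(\prod_ip_{\nu_i})$ is supported on cycle type $\nu$. So $\be'$ fixes the image of each degree $m$ monomial in the $\theta_k$, and hence $\be'y=y$. Now $\be-\be'$ is a combination of positive definite forms and has character $0$, so it vanishes over $\R$. Its coefficients in the basis $\kappa(e_\mu)$ are therefore nilpotent. Two idempotents with nilpotent difference are equal, so $\be=\be'$.
\end{proof}

\section{Lefschetz numbers of tame quotients}\label{sectame}
Throughout this section $S$ is a regular base. A finite group is called \emph{tame} if its order is invertible on $S$. If $M_c(Y)$ is dualisable and $g$ is an automorphism of $Y$ over $S$, write $\tr(g|Y)\in\GW(S)$ for the image of the trace of $g^*$ on $M_c(Y)$. We first extend this invariant from smooth projective schemes to stacks, and then use the extension to compute it on quotients of configuration spaces.

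\subsection{A form on twisted Hochschild homology}
Our stacks are obtained from quotients $[Y/R]$, with $Y$ smooth projective and $R$ tame, by blow-ups in smooth centres, roots of smooth divisors, and passage to smooth closed substacks. They are smooth, proper and tame over $S$. Their derived $\infty$-categories of quasi-coherent sheaves are generated by perfect complexes, and $D(\cY)\otimes_{D(S)}D(\cY')\simeq D(\cY\times\cY')$ \cite{BFN}.

Consider pairs $(\mathcal C,F)$, where $\mathcal C$ is a compactly generated $D(S)$-linear category and $F$ is a linear autoequivalence. A morphism of pairs is a linear functor $\Phi$ preserving colimits and compact objects, with an isomorphism $\Phi F\simeq F'\Phi$. By \cite{HSS}, the categorical trace is a symmetric monoidal functor $\Tr$ from pairs to $D(S)$, and it is localising. In particular it takes $F$-stable semiorthogonal decompositions to direct sums, and it is additive on cofibre sequences of morphisms.

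\begin{defn}
Let $p:\cY\to S$ be a stack as above, with an automorphism $g$. Put $\HH(\cY,g):=\Tr(D(\cY),g_*)$. The symmetric pairing $(A,A')\mapsto p_*(A\otimes A')$ and the copairing $\Delta_*\cO_\cY$ make the pair $(D(\cY),g_*)$ self dual. Hence $\HH(\cY,g)$ is a perfect complex with a non degenerate symmetric form. Let $\tau(\cY,g)\in\GW(S)$ be its class.
\end{defn}

This form has an explicit description, as in \cite{BN, KP}. The kernel of $g_*$ is $(1\times g)^*\Delta_*\cO$, so $\HH(\cY,g)=p_*(1,g)^*\Delta_*\cO$ is the algebra of functions on the derived fixed locus. The tensor product induces its multiplication. The map $\Tr(p_*)$ is defined by the unit and counit of $p_*\dashv p^!$. On kernels, the unit is the duality trace $\Delta_*\cO\to\mathrm{pr}_1^*\omega$, where $\omega=p^!\cO_S$. Thus the form is multiplication followed by
\begin{equation}\label{functional}
p_*(1,g)^*\Delta_*\cO\longrightarrow p_*(1,g)^*\mathrm{pr}_1^*\omega=p_*\omega\longrightarrow\cO_S.
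\end{equation}

\begin{lemma}\label{comparison}
If $Y$ is a smooth projective $S$-scheme, then $\tau(Y,g)=\tr(g|Y)$.
\end{lemma}
\begin{proof}
Under Atiyah duality for $Y$, the evaluation map is the class of the diagonal, and the coevaluation map is the Pontryagin--Thom map of $p$ followed by the Thom diagonal; see \cite[\S3]{Ho}. Therefore $\tr(g|Y)=p_*(1,g)^*\Delta_*(1)$, where $p_*$ and $\Delta_*$ are the Gysin maps in twisted $\KO$-cohomology and the twist is placed on the first factor. Levine and Raksit \cite[\S8]{LR} identify these Gysin maps with the pushforwards of Grothendieck--Witt groups defined by Grothendieck--Serre duality. For the latter, $\Delta_*(1)$ is $\Delta_*\cO$ with the form given by multiplication followed by $\Delta_*\cO\to\mathrm{pr}_1^*\omega$. Pulling back along $(1,g)$ and pushing forward along $p$ gives \eqref{functional}.
\end{proof}

The next two lemmas are familiar computations of Hochschild homology. We need to keep track of the forms.

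\begin{lemma}\label{orbifold}
Let a finite group act on a smooth projective $S$-scheme $Y$, let $R$ be a tame subgroup, and let $g$ normalise $R$. There is an isometry
$$
\HH([Y/R],g)\cong\langle|R|\rangle\otimes\Big(\bigoplus_{h\in Rg}\HH(Y,h)\Big)^R,
$$
where the sum is orthogonal and $R$ permutes the summands by conjugation.
\end{lemma}
\begin{proof}
Let $\pi:Y\to[Y/R]$ be the quotient map. The diagonal of $[Y/R]$ pulls back under $\pi\times\pi$ to the disjoint union of the graphs of the elements of $R$. Hence
$$
\pi^*(1,g)^*\Delta_*\cO_{[Y/R]}=\bigoplus_{h\in Rg}(1,h)^*\Delta_*\cO_Y
$$
as $R$-equivariant algebras, compatibly with the maps to $\pi^*\omega_{[Y/R]}=\omega_Y$. Now push forward to $S$ and take invariants. As $\pi$ is finite \'etale of degree $|R|$, the duality trace of $Y$ restricts on invariants to $|R|$ times that of $[Y/R]$. The lemma follows from \eqref{functional}.
\end{proof}

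\begin{lemma}\label{cycles}
Let $X$ be smooth projective over $S$ and put $V=\HH(X,\mathrm{id})$. Let $h$ be a permutation of a finite set $I$, with set of cycles $I/h$. There is an isometry $\HH(X^I,h)\cong V^{\otimes I/h}$ in the homotopy category, which is natural for isomorphisms of $(I,h)$.
\end{lemma}
\begin{proof}
A dualisable category $\mathcal C$ defines a one dimensional oriented topological field theory. The trace of $h$ on $\mathcal C^{\otimes I}$ is its value on the mapping torus of $h$, a union of oriented circles indexed by $I/h$. Parametrising these circles gives an isomorphism $\Tr(\mathcal C^{\otimes I},h)\cong\Tr(\mathcal C,\mathrm{id})^{\otimes I/h}$. It is natural and monoidal in $\mathcal C$, since it comes from the free rigid symmetric monoidal category on one object; see \cite[\S2]{HSS}. For $\mathcal C=D(X)$, naturality with respect to the pairing $\mathcal C\otimes\mathcal C\to D(S)$ says that it is an isometry. Any two oriented parametrisations of a circle are isotopic, so its homotopy class involves no choices.
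\end{proof}

\subsection{Blow-ups and root stacks}
In this subsection all substacks are stable under $g$, and we omit $g$ from the notation. The following argument is modelled on the classical computation of the signature of a blow-up.

\begin{lemma}\label{blowup}
Let $f:\cY'\to\cY$ be the blow-up of a smooth closed substack $Z$, or a root stack along a smooth divisor $Z$. Let $E$ be the exceptional divisor, or the root of $Z$. Then
$$
\tau(\cY')-\tau(E)=\tau(\cY)-\tau(Z).
$$
\end{lemma}
\begin{proof}
Let $r$ be the codimension of $Z$, which we may assume constant, or the order of the root. If $r=0$, the blow-up deletes $Z$ and there is nothing to prove. Otherwise let $i:E\to\cY'$ and $q:E\to Z$ be the natural maps, and put $L=\cO_E(E)$. In both cases $f_*\cO=\cO$ and $q_*\cO=\cO$. Moreover $q_*L^j=0$ for $0<j<r$, and $q_*L^r$ is invertible.

We use the semiorthogonal decompositions of Orlov and Ishii--Ueda, proved for stacks in \cite{BS}. The components of $D(E)$ are the images of the fully faithful functors $L^j\otimes q^*$ for $0\leq j<r$. Those of $D(\cY')$ are the images of $f^*$ and of $i_*(L^j\otimes q^*)$ for $0<j<r$. The projection formula and the vanishing above give orthogonal decompositions
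$$
\HH(E)=\HH(Z)\perp W_0,\qquad\HH(\cY')=\HH(\cY)\perp W_1,
$$
where $W_0$ and $W_1$ are forms on the same complex $\HH(Z)^{\oplus(r-1)}$.

Let $\beta_m$ be the symmetric pairing on $\HH(Z)$ induced by $(A,A')\mapsto p_*(A\otimes A'\otimes q_*L^m)$. The matrix of $W_0$ is $(\beta_{j+k})_{0<j,k<r}$. The cofibre sequence $L^{-1}[1]\otimes A\to i^*i_*A\to A$ shows that the matrix of $W_1$ is $(\beta_{j+k}-\beta_{j+k-1})$. Consider the form $(\beta_{j+k}-s\beta_{j+k-1})$ over $\mathbb A^1_S$. Its entries vanish for $j+k<r$ and equal the non degenerate pairing $\beta_r$ for $j+k=r$, so it is non degenerate. Homotopy invariance gives $[W_0]=[W_1]$.
\end{proof}

Let $D=\sum_iD_i$ be a relative simple normal crossings divisor on $\cY$, where each $D_i$ is smooth and $g$-stable, but possibly disconnected. Put $D_J=\bigcap_{i\in J}D_i$, with $D_\emptyset=\cY$, and define
$$
\tau(\cY,D):=\sum_J(-1)^{|J|}\tau(D_J).
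$$
Taking a root of $D_i$ does not change $\tau(\cY,D)$, by Lemma \ref{blowup} applied to each $D_J$ with $i\notin J$. Next, let $\cY'$ be the blow-up of a smooth centre $Z$ having simple normal crossings with $D$, and let $D'$ consist of the strict transforms of the $D_i$ and the exceptional divisor. Applying Lemma \ref{blowup} to each $Z\cap D_J\subseteq D_J$ gives
\begin{equation}\label{pairs}
\tau(\cY',D')=\tau(\cY,D)-\sum_J(-1)^{|J|}\tau(Z\cap D_J).
\end{equation}
If $Z\subseteq D$, the last sum vanishes. Indeed, after grouping the components of $Z$ by the first $D_i$ containing them, the terms for $J$ and $J\cup\{i\}$ cancel.

\begin{propn}\label{destack}
Let $Y$, $R$ and $g$ be as in Lemma \ref{orbifold}. Let $D=\sum_iD_i$ be a relative simple normal crossings divisor on $Y$, with each $D_i$ smooth and stable under $R$ and $g$. Suppose that $R$ acts freely on $U=Y\setminus D$. Then $M_c(U/R)$ is dualisable, and $\tr(g|U/R)=\tau([Y/R],[D/R])$.
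\end{propn}
\begin{proof}
The stabiliser of a geometric point $y$ acts on the normal line of each $D_i$ through $y$. Suppose that an element acts trivially on all of these lines. By tameness, its fixed locus is smooth at $y$ and is not contained in any $D_i$. So the fixed locus meets $U$, and the element is trivial. Hence all stabilisers are diagonalisable.

We can therefore apply \cite[Theorem 1.2]{Be}. It gives a sequence of blow-ups, in smooth centres having simple normal crossings with the boundary, and of roots of boundary components. The sequence ends in an iterated root stack of a smooth pair $(Y_1,D^1)$ along the components of a relative simple normal crossings divisor $D^1$. Here $Y_1$ is the coarse space. It is a projective $S$-scheme, as each step induces a projective map of coarse spaces.

The construction is functorial for smooth stabiliser preserving maps. Functoriality for $g$ shows that all centres are $g$-stable. Functoriality for $U/R\to[Y/R]$ and $U/R\to S$ shows that they lie in the boundary. Thus $Y_1\setminus D^1=U/R$, and the discussion above gives $\tau([Y/R],[D/R])=\tau(Y_1,D^1)$. Finally, $M_c(U/R)$ is built from the dualisable objects $M_c(D^1_J)$ by localisation sequences, so $\tr(g|U/R)=\sum_J(-1)^{|J|}\tr(g|D^1_J)$. This is $\tau(Y_1,D^1)$ by Lemma \ref{comparison}.
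\end{proof}

\subsection{Configuration spaces}
Write $\Conf_m(X)\subseteq X^m$ for the complement of the diagonals, where $X$ is a scheme or a set. The group $\Sigma_m$ acts freely on it.

\begin{thm}\label{conf}
Let $R\subseteq\Sigma_m$ be a subgroup, and let $g\in\Sigma_m$ normalise $R$. There is an element $P_{R,g}\in\GW(\Z[\frac1{2|R|}])\otimes\Lambda$, whose coefficients are differences of positive definite forms, with the following properties.
\begin{enumerate}
\item Suppose that $R$ is tame and that $X\to S$ is smooth projective of pure relative dimension. Then $M_c(\Conf_m(X)/R)$ is dualisable, and $\tr(g|\Conf_m(X)/R)=P_{R,g}(\cm(X))$.
\item For every finite group $\Gamma$ and finite $\Gamma$-set $T$, we have
$$
P_{R,g}(\Q[T])=\begin{cases}\Q[\Conf_m(T)/R]&\text{if }g\in R,\\0&\text{if }g\notin R.\end{cases}
$$
\end{enumerate}
\end{thm}
\begin{proof}
We regard a partition $\pi$ of $\{1,\dots,m\}$ as its set of blocks, so that $X^\pi\subseteq X^m$ is the corresponding polydiagonal. We use Ulyanov's compactification \cite{Ul}. At stage $s=1,\dots,m-1$, blow up the strict transforms of the $X^\pi$ with $|\pi|=s$, and call the exceptional divisor $D_s$. For $|\pi|>s$, let $Y^s_\pi$ be the strict transform of $X^\pi$ after stage $s$. Then $D_1+\dots+D_s$ has simple normal crossings, and $Y^s_\pi$ is smooth and transversal to all of its strata. If $|\rho|=s+1$, then $Y^s_\rho$ is contained in $Y^s_\pi$ when $\rho$ is a coarsening of $\pi$, and is disjoint from $Y_\pi^s$ otherwise. These assertions hold over $S$ just as over a field, since \'etale locally the polydiagonals are those of an affine space.

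For $K\subseteq\{1,\dots,m-1\}$, let $C_K$ be the set of chains of partitions whose numbers of blocks are exactly the elements of $K\cup\{m\}$. Let $\pi(c)$ be the coarsest member of a chain $c$. For $K\subseteq\{s+1,\dots,m-1\}$ put $X^s_K=\coprod_{c\in C_K}Y^s_{\pi(c)}$, with the boundary $D$ induced by $D_1+\dots+D_s$. Define
$$
\tau_s:=\sum_{K\subseteq\{s+1,\dots,m-1\}}(-1)^{|K|}\,\tau([X^s_K/R],[D/R]).
$$
If $s+1<m$ and $s+1\notin K$, then $X^s_{K\cup\{s+1\}}$ is a closed subscheme of $X^s_K$, and blowing it up gives $X^{s+1}_K$. So \eqref{pairs} shows that $\tau_{s+1}=\tau_s$. By Proposition \ref{destack}, $M_c(\Conf_m(X)/R)$ is dualisable and $\tau_{m-1}=\tr(g|\Conf_m(X)/R)$. On the other hand, Lemmas \ref{orbifold} and \ref{cycles} give
\begin{equation}\label{universal}
\tau_0=\sum_K(-1)^{|K|}\langle|R|\rangle\Big[\Big(\bigoplus_{h\in Rg}\ \bigoplus_{c\in C_K,\ hc=c}V^{\otimes\pi(c)/h}\Big)^R\Big],
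\end{equation}
where $V=\HH(X,\mathrm{id})$. We have $[V]=\cm(X)$ by Lemma \ref{comparison}. An $R$-orbit of pairs $(h,c)$ with stabiliser $R'$ contributes $\pm\langle|R'|\rangle[(V^{\otimes\pi(c)/h})^{R'}]$. Define $P_{R,g}$ to be the corresponding signed sum of characters of orthogonal functors. Their weight spaces are positive definite, and (1) follows from Lemma \ref{complexes}.

For (2), Lemma \ref{functors} says that $P_{R,g}(\Q[T])$ is the right hand side of \eqref{universal} with $V=\Q[T]$. This equals $\sum_K(-1)^{|K|}\phi(T^0_K)$, where $\phi$ is the additive function on finite $\Gamma\times\Sigma_m$-sets given by
$$
\phi(Y)=\langle|R|\rangle\Big(\bigoplus_{h\in Rg}\Q[Y^h]\Big)^R.
$$
The induction on $s$, with deletion in place of blowing up, shows that $\sum_K(-1)^{|K|}[T^0_K]=[\Conf_m(T)]$ in the Burnside ring. Only $h=1$ can have fixed points on $\Conf_m(T)$, and the sum of the basis vectors in a free $R$-orbit has square length $|R|$. This gives (2).
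\end{proof}

\section{Compatibility in all dimensions}\label{secmain}
We now prove Theorems \ref{thmB} and \ref{thmC}. Until the last subsection, fix a regular base $S$ and an integer $n$, and let $N$ be the product of the primes $p\leq n$ which are not invertible on $S$. Note that $N$ is odd.

\subsection{From tame groups to all groups}
We use three kinds of localisation of $\SH(S)[\frac1N]$, each with a class $\cF$ of finite groups.
\begin{enumerate}
\item[(A)] The category $\SH(S)_{(2)}$, with $\cF$ the class of $2$-groups.
\item[(B)] The category $\SH(S)^+_{(\ell)}$ for an odd prime $\ell\nmid N$, with $\cF$ the class of $\ell$-groups.
\item[(C)] The category $\SH(S)[\frac1{2N}]^-$, with $\cF$ the class of all finite groups. In this case we replace $S$ by $S[\frac1{n!}]$, as we may by \eqref{minus}.
\end{enumerate}
In each case, the subgroups of $\Sigma_n$ which belong to $\cF$ are tame. For a finite group $G$, let $\be_G=\sum_{R\in\cF}c_R[G/R]$ be the idempotent \eqref{dress} in cases (A) and (B), and let $\be_G=[G/G]$ in case (C).

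An equality in $\GW(S)[\frac1N]$ can be checked in the corresponding localisations of this ring. The same is true of dualisability of $M=M_c(Y)$. Indeed, $M$ is compact, so the formation of the map $M^\vee\otimes M\to\underline{\mathrm{Hom}}(M,M)$ commutes with these localisations.

\begin{lemma}\label{wild}
Let $X\to S$ be smooth projective of pure relative dimension, let $G\subseteq\Sigma_m$ with $m\leq n$, and put $U=\Conf_m(X)$. In each of the cases above, $M_c(U/G)$ is dualisable and
$$
\cm(U/G)=\sum_Rc_R\,\cm(U/R)+\sum_{R,g}c_{R,g}\,\tr(g|U/R).
$$
Here $R$ runs over subgroups of $G$ in $\cF$, $g$ runs over $N_G(R)\setminus R$, and the $c_{R,g}$ are integer linear combinations of the $c_R$.
\end{lemma}
\begin{proof}
Case (C) is contained in Theorem \ref{conf}, so consider (A) or (B). For a finite $G$-set $T$, put $M(T)=M_c((U\times T)/G)$. A map $a:Z\to T$ of $G$-sets induces a finite \'etale map of schemes. It therefore gives a pullback $a^*:M(T)\to M(Z)$ and a pushforward $a_*:M(Z)\to M(T)$, and these satisfy base change. In particular the Burnside ring of $G$ acts on $M_c(U/G)$, through a ring homomorphism to $\mathrm{End}(\one_{U/G})$.

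The image of $1-\be_G$ in the localised endomorphism ring is an idempotent, of rank $0$ at each residue field $k$ of $U/G$. The rings $\GW(k)_{(2)}$ and $\GW(k)^+_{(\ell)}=\Z_{(\ell)}$ are local, so this idempotent vanishes at every point. The summand of $\one_{U/G}$ which it defines is then zero. Hence the identity of $M_c(U/G)$ is $\sum_Rc_R\,q_{R*}q_R^*$, where $q_R:G/R\to G/G$. So $M_c(U/G)$ is a retract of $\bigoplus_RM_c(U/R)$, which is dualisable by Theorem \ref{conf}. By cyclicity of the trace,
$$
\cm(U/G)=\sum_Rc_R\,\tr(q_R^*q_{R*}).
$$
By base change, $q_R^*q_{R*}=\mathrm{id}+b_*a^*$, where $a$ and $b$ are the projections from the complement of the diagonal in $G/R\times G/R$.

It remains to prove the following claim. Let $T$ have stabilisers in $\cF$, and let $a,b:Z\to T$ be maps which agree at no point. Then $\tr(b_*a^*)$ is a sum of terms $\tr(g|U/R)$ with $R\in\cF$ and $g\in N_G(R)\setminus R$.

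The trace is additive in $Z$ and depends only on the diagonal blocks for the orbits of $T$. So we may take $Z$ and $T$ to be transitive, and we use induction on the order of a stabiliser of $T$. If $|Z|=|T|$, then $a$ and $b$ are bijective. In this case $b_*a^*$ is induced by a non trivial automorphism of $T=G/R$, as required. Otherwise $Z$ has smaller stabilisers. We have $\tr(b_*a^*)=\tr(a^*b_*)$, and $a^*b_*$ is given by the two projections from $\{(z,z'):b(z)=a(z')\}$ to $Z$. These agree at no point, so the induction hypothesis applies.
\end{proof}

\subsection{Symmetric powers of families}
\begin{lemma}\label{strata}
Let $Y$ be a quasi-projective $S$-scheme. The following hold in $\SH(S)[\frac1N]$.
\begin{enumerate}
\item The object $M_c(Y^{(n)})$ has a finite filtration with quotients $M_c(\Conf_m(Y)/G_\mu)$. Here $\mu=(1^{m_1}2^{m_2}\cdots)$ runs over the partitions of $n$, $m=\sum_im_i$ and $G_\mu=\prod_i\Sigma_{m_i}$.
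\item If $Z\subseteq Y$ is closed with complement $U$, and $r\leq n$, then $M_c(Y^{(r)})$ has a finite filtration with quotients $M_c(U^{(i)})\otimes M_c(Z^{(r-i)})$ for $0\leq i\leq r$.
\end{enumerate}
\end{lemma}
\begin{proof}
We may ignore nilpotents. In (1), stratify $Y^{(n)}$ by the multiplicities of the points. The scheme $\Conf_m(Y)/G_\mu$ maps to the stratum of type $\mu$ by a finite universal homeomorphism. In (2), stratify by the number $i$ of points in $U$. The scheme $(U^i\times Z^{r-i})/(\Sigma_i\times\Sigma_{r-i})$ maps by finite universal homeomorphisms both to the stratum and to $U^{(i)}\times Z^{(r-i)}$.

By localisation and the K\"unneth formula, it suffices to show that $\one\to\nu_*\one$ is invertible for each of these maps $\nu$. By proper base change we can check this at points. In characteristic $0$ or $p>n$ the residue extension is trivial, because quotients by tame groups have separable residue extensions. In characteristic $p\leq n$ we have $p\mid N$, and a purely inseparable extension induces an equivalence on $\SH[\frac1p]$ by \cite{EK}.
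\end{proof}

Adapting a term from \cite{PRV}, we call $Y$ \emph{$n$-symmetrisable} if, for all $r\leq n$, the object $M_c(Y^{(r)})$ is dualisable in $\SH(S)[\frac1N]$ and $\cm(Y^{(r)})=a_r(\cm(Y))\in\GW(S)[\frac1N]$.

\begin{cor}\label{twoofthree}
Let $Z\subseteq Y$ be closed with complement $U$. If two of $Y,Z,U$ are $n$-symmetrisable, so is the third.
\end{cor}
\begin{proof}
Dualisability follows from Lemma \ref{strata}(2) by induction on $r$. The same lemma shows that, modulo $t^{n+1}$, the series $\sum_r\cm(Y^{(r)})t^r$ is the product of the series for $U$ and $Z$. The series $a_t(\cm(-))$ satisfy the same relation.
\end{proof}

\begin{thm}\label{main}
Every smooth projective $S$-scheme $X$ is $n$-symmetrisable.
\end{thm}
\begin{proof}
By Corollary \ref{twoofthree} we may assume that $X$ has pure relative dimension, and by induction on $n$ it is enough to treat $X^{(n)}$. Put $x=\cm(X)$, and fix one of the cases (A), (B), (C). Lemmas \ref{wild} and \ref{strata}(1) show that $M_c(X^{(n)})$ is dualisable. For $G=G_\mu$, use the coefficients from Lemma \ref{wild} to define
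$$
f_G:=\sum_Rc_RP_{R,1}+\sum_{R,g}c_{R,g}P_{R,g},\qquad f:=\sum_\mu f_{G_\mu}-a_n.
$$
By Theorem \ref{conf}(1), we have $\cm(X^{(n)})-a_n(x)=f(x)$.

Let $\Gamma\in\cF$ and let $T$ be a finite $\Gamma$-set. Theorem \ref{conf}(2) gives $f_G(\Q[T])=\sum_Rc_R\Q[\Conf_m(T)/R]$. We claim that
$$
\sum_Rc_R[\Conf_m(T)/R]=[\Conf_m(T)/G]
$$
in the localised Burnside ring of $\Gamma$. It suffices to count the fixed points of each subgroup $\Gamma'\subseteq\Gamma$. Over a $\Gamma'$-fixed point of $\Conf_m(T)/G$, the fibre of $\Conf_m(T)/R$ is $G/R$, on which $\Gamma'$ acts through a homomorphism $\Gamma'\to G$ not depending on $R$. The image of this homomorphism is in $\cF$. So the weighted number of fixed points in these fibres is $1$, by the defining property of $\be_G$. This proves the claim. Summing over $\mu$, we obtain
\begin{equation}\label{test}
f(\Q[T])=\Q[T^{(n)}]-a_n(\Q[T]).
\end{equation}

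In case (A), $f$ lies in $\GW(\Z[\frac12])_{(2)}\otimes\Lambda$, and \eqref{test} vanishes by Proposition \ref{twogroups}. Proposition \ref{transfer}(1) gives $f(x)=0$.

In cases (B) and (C), $2$ is inverted. So $\eps=0$, and each positive definite coefficient equals its rank. Thus $f$ lies in $\Lambda_{(\ell)}$ or $\Lambda[\frac1{2N}]$ respectively. The character of \eqref{test} is zero, since $\Q[T^{(n)}]$ is the $n^{\text{th}}$ symmetric power of $\Q[T]$ as a representation. In case (B), Proposition \ref{transfer}(2) and \eqref{plus} give $f(x)=0$. In case (C), Proposition \ref{transfer}(3) gives $f=0$.
\end{proof}

\begin{cor}\label{fields}
The complement of a relative simple normal crossings divisor in a smooth projective $S$-scheme is $n$-symmetrisable. For every field $k$ of characteristic $0$, the homomorphism $\cm:K_0(\mathrm{Var}_k)\to\GW(k)$ respects the power structures.
\end{cor}
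\begin{proof}
The first statement follows from Theorem \ref{main} and Corollary \ref{twoofthree}, by induction on the number of components of the divisor. For the second, $N=1$, and smooth projective varieties generate $K_0(\mathrm{Var}_k)$ additively by resolution of singularities. The classes on which a homomorphism respects two power structures form a subgroup \cite[\S2]{PP}, so the result follows from Theorem \ref{main}.
\end{proof}

\subsection{Finite \'etale covers of an arbitrary base}
\begin{cor}\label{etale}
Let $S$ be any base and let $f:X\to S$ be finite \'etale. Then $[\Tr_{X^{(n)}}]=a_n([\Tr_X])\in\GW(S)$ for all $n$. Hence the trace homomorphism from the Grothendieck ring of finite \'etale $S$-schemes to $\GW(S)$ respects the power structures.
\end{cor}
\begin{proof}
We may assume that $f$ has constant degree $m$. As $S$ has an ample line bundle, $X$ embeds in some $\mathbb P^r_S$. So $f$ is pulled back from the universal cover of degree $m$ of the regular base $\Conf_m(\mathbb P^r_{\Z[1/2]})/\Sigma_m$. Both sides of the formula commute with pullback, so we may assume that $S$ is a regular base.

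Put $y=[\Tr_{X^{(n)}}]-a_n([\Tr_X])$. By Lemma \ref{comparison} and \eqref{functional}, the trace form of a finite \'etale cover is its motivic Euler characteristic. So Theorem \ref{main} shows that $y$ is killed by a power of the odd integer $N$.

The bundle underlying $\Tr_{X^{(n)}}$ is the $n^{\text{th}}$ divided power of $f_*\cO_X$. Its class in $K_0(S)$ is the coefficient of $t^n$ in $\sigma_t([f_*\cO_X])$, so $y$ maps to $0$ in $K_0(S)$. By \eqref{plus}, $y$ vanishes in $\GW(S)[\frac12]^+$. Theorem \ref{main} over $S[\frac1{n!}]$, together with \eqref{minus}, shows that $y$ vanishes in $\GW(S)[\frac12]^-$. Hence $y$ is also killed by a power of $2$, and so $y=0$.
\end{proof}

\end{document}
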